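# Almost Lipschitz linearization of hyperbolic fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every hyperbolic fixed point of a $C^{1,1}$ diffeomorphism or vector field on $\mathbb R^d$ has a linearization that is Lipschitz up to a power of a logarithm, together with its inverse. No spectral condition beyond hyperbolicity is needed. In particular, a single Hartman–Grobman conjugacy is bi-Hölder with every exponent below $1$. For a semisimple linear part, the conjugacy from the linear to the nonlinear system has modulus of continuity $O(r\log(1/r))$, and this is optimal for every resonant linear part. The hypothesis $C^{1,1}$ cannot be weakened to $C^{1,\beta}$ for any $\beta<1$.

## 1. Introduction

A *system* on $X=\mathbb R^d$ is either a local diffeomorphism fixing $0$, with time set $\mathbb T=\mathbb Z$, or a vector field vanishing at $0$, with $\mathbb T=\mathbb R$. Write $f^t$ for its local dynamics, $A^t=Df^t(0)$ and $A=A^1$. We always assume that $A$ is hyperbolic.

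A *linearization* is a homeomorphism $H$ between neighbourhoods of $0$ such that $H(0)=0$ and
$$H(A^tx)=f^t(H(x))$$
along all linear orbit segments in some neighbourhood of $0$. The Hartman–Grobman theorem provides one. How regular can it be made without any assumption on the eigenvalues?

Let $a_1<\dots<a_m$ be the Lyapunov exponents of $A$, that is, the logarithms of the moduli of its eigenvalues. Let $X=E_1\oplus\dots\oplus E_m$ be the corresponding splitting, and let $k_i$ be the size of the largest complex Jordan block on $E_i$. In this paper a *resonance* is a triple $(p,q,c)$ with
$$a_p<0<a_q,\qquad a_p+a_q=a_c.$$

### Previous results

Hartman [H] proved that $C^{1,1}$ contractions are $C^1$ linearizable. He also gave a resonant quadratic map of $\mathbb R^3$ with no $C^1$ linearization.

Belitskii's theorem [B] asserts that $C^{1,1}$ maps without resonances are $C^1$ linearizable. Zhang, Lu and Zhang [ZLZ2] point out that its proof assumes the spectral subspaces to be invariant under the nonlinear map, and they remove this assumption for $C^2$ maps. In the plane, where resonances in our sense cannot occur, Tong and Li [TL] give sharp criteria for $C^1$ linearizability.

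For arbitrary spectrum there is a Hölder linearization with an exponent that depends on the spectrum and may be small [BV, BR]. Differentiability at the fixed point, first studied by van Strien [vS], was established in [GHR, ZLZ1]. The best results on Hölder exponents close to $1$ in the resonant case are the following; see also the recent account in [KL, §1.1].

- Rayskin [R] obtained every exponent $\alpha<1$ for Hartman's example.
- Tan [T] obtained every $\alpha<1$ for $C^{1,1}$ maps under additional spectral inequalities.
- Zhang and Zhang [ZZ] obtained, for $C^\infty$ maps and each prescribed $\alpha<1$, a linearization that is $\alpha$-Hölder together with its inverse. The neighbourhood may depend on $\alpha$.

For smooth systems there are also linearizations expressed through logarithmic monomials [BNY, BN]. To my knowledge it was open, even for $C^2$ systems, whether exponents arbitrarily close to $1$ can always be achieved.

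### New results

Put $\ell(r)=1+\log^+(1/r)$, and write $\ell(x)=\ell(|x|)$ for vectors. Define
$$\kappa=\max\{k_p+k_q+k_c-2:\ (p,q,c)\text{ is a resonance}\},$$
with $\kappa=0$ if there is no resonance. Thus $\kappa\le1$ when $A$ is semisimple.

**Theorem 1.** *Every hyperbolic $C^{1,1}$ system has a linearization $H$ such that, near $0$,*
$$|H(x)-H(\tilde x)|\le C|x-\tilde x|\,\ell(x-\tilde x)^\kappa,\tag{1.1}$$
$$|H^{-1}(y)-H^{-1}(\tilde y)|\le C|y-\tilde y|\,\ell(y-\tilde y)^K,\tag{1.2}$$
$$|H(x)-x|\le C|x|^2\ell(x)^K.\tag{1.3}$$
*Here $K$ depends only on the linear part. If $\kappa=0$, then $H$ is a $C^1$ diffeomorphism.*

So $H$ and $H^{-1}$ are $\alpha$-Hölder for all $\alpha<1$ at once, and both are differentiable at $0$. The case $\kappa=0$ proves Belitskii's theorem for $C^{1,1}$ systems with no invariance assumption.

Let $\omega_H$ denote the modulus of continuity of $H$ on any fixed small ball about $0$.

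**Theorem 2.**

*(a) Every semisimple linear part with a resonance belongs to a $C^{1,1}$ system with the following property, for some $\alpha_0<1$. If $H$ is a linearization and $H^{-1}$ is $\alpha$-Hölder with $\alpha>\alpha_0$, then $\omega_H(r)\ne o(r\ell(r))$ as $r\to0$.*

*(b) For each $k\ge1$ there is a hyperbolic quadratic vector field on $\mathbb R^{2k+1}$ with the following property. If $H$ is a linearization and $H^{-1}$ is $\alpha$-Hölder with $\alpha>1/2$, then $\omega_H(r)\ne o(r\ell(r)^k)$.*

*(c) For each $0<\beta<1$ there is a hyperbolic $C^{1,\beta}$ vector field on $\mathbb R^3$ with no linearization such that $H$ and $H^{-1}$ are $\alpha$-Hölder with $\alpha>(2+\beta)/3$.*

*Statements (b) and (c) also hold for the time-one maps.*

I do not claim that $K$ is optimal, or that $\kappa$ is optimal when there are nontrivial Jordan blocks.

Theorem 1 also gives a nonlinear version, for conjugacy, of the Hölder classification of hyperbolic linear flows by Berger and Wynne [BW].

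**Corollary 3.** *Two hyperbolic equilibria of $C^{1,1}$ vector fields on $\mathbb R^d$ are locally conjugate by a homeomorphism that is bi-Hölder with every exponent below $1$ if and only if they have the same Lyapunov exponents with the same multiplicities.*

### Method

Our treatment of resonances resembles a mechanism in [BW, §4]. The logarithm of a coordinate is a clock along orbits. A factor $t^k$ can therefore be traded for $(\log|x|)^k$, which costs less than any Hölder exponent. Berger and Wynne use this to remove Jordan blocks. We remove nonlinear resonances by integrating the resonant term up to the exit time of the orbit. Related logarithms are classical in smooth normal form theory, but a $C^{1,1}$ system has no higher Taylor expansion to work with.

Instead we construct $H$ inductively on the spaces $E_p\oplus\dots\oplus E_q$, by inclusion–exclusion of nonlinear orbits. Both the error and its derivative with respect to the initial point grow essentially at the single rate $a_p+a_q$, in both time directions. A Lyapunov–Perron operator at that rate corrects the error. Decompositions along spectral subspaces already occur in [B], but here these subspaces need not be invariant.

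The lower bounds adapt two ideas from [BW, Lemmas 6.5 and 6.6]: comparing the two ends of a long passage near a saddle, and the preservation of Lyapunov subspaces by Hölder maps.

## 2. Notation

In Sections 2–4, constants implied by $\lesssim$ depend only on the linear part and on choices determined by it. Put $\langle t\rangle=1+|t|$. Time integrals use counting measure if $\mathbb T=\mathbb Z$.

Write $x_i$ for the component of $x$ in $E_i$, and $x_-,x_+$ for its stable and unstable parts. When $\kappa>0$, the index $*$ refers to the smallest positive exponent. Let $X_{pq}=E_p\oplus\dots\oplus E_q$, with projection $\pi_{pq}$.

Fix $\delta>0$ such that $\gamma=4\delta$ is smaller than every nonzero number among
$$|a_i|,\qquad |a_i-a_j|,\qquad |a_i+a_j-a_k|.$$
Choose Euclidean norms on the $E_i$ so that, with $|x|=\max_i|x_i|$,
$$|A^tx_-|\le e^{-\gamma t}|x_-|,\qquad |A^{-t}x_+|\le e^{-\gamma t}|x_+|\qquad(t\ge0).$$
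We have
$$\|A^t|_{E_i}\|\lesssim\langle t\rangle^{k_i-1}e^{a_it},\qquad \ell(A^tx)\lesssim\langle t\rangle\ell(x).\tag{2.1}$$
The norm of $A^t|_{X_{pq}}$ obeys the first bound with $i=q$ for $t\ge0$, and with $i=p$ for $t\le0$. Fix $0<\theta\le1/2$ with $\|A^t\|^\theta\lesssim e^{\delta|t|}$. We often use that $r^\alpha\ell(r)^N$ is bounded on $(0,1]$ when $\alpha>0$.

Let $B$ be the open unit ball and $B_{pq}=B\cap X_{pq}$. For $x\in B$, the set $I(x)=\{t:A^tx\in B\}$ is an interval containing $0$, and
$$\sup I(x)\lesssim\ell(x_+),\qquad -\inf I(x)\lesssim\ell(x_-).\tag{2.2}$$
Here $\ell(0)=\infty$. Fix a smooth $\chi:X\to[0,1]$ with compact support in $B$ and $\chi=1$ on $\frac12B$.

Write the system as $f=A\circ(\mathrm{id}+g)$, or as $\dot y=Zy+g(y)$ with $A^t=e^{tZ}$. Say that a curve $y$ *has forcing* $\varphi$ if
$$y(t)=A^{t-s}y(s)+\int_{[s,t)}A^{t-\tau}\varphi(\tau)\,d\tau\qquad(s\le t).$$
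In both cases, the orbits are exactly the curves $y$ with forcing $g\circ y$.

## 3. The main construction

**Proposition 4.** *Let $g\in C^1(X,X)$ satisfy $g(0)=0$, $Dg(0)=0$ and $\operatorname{Lip}(Dg)\le\varepsilon$, with $\varepsilon$ sufficiently small. There is a continuous $R:B\to X$ with the following properties.*

1. *The map $\mathrm{id}+R$ sends linear orbit segments in $\frac12B$ to orbits.*
2. *$|R(x)|\lesssim\varepsilon|x|^2\ell(x)^{3d}$.*
3. *If $\kappa=0$, then $R$ is $C^1$ and $\|DR(x)\|\lesssim\varepsilon|x|^\theta$. If $\kappa>0$, then $R$ is $C^1$ where $x_*\ne0$, and $\|DR(x)\|\lesssim\varepsilon|x|^\theta\ell(x_*)^\kappa$.*

### Step 1. The induction

Call a pair $p\le q$ *stable* if $a_q<0$, *unstable* if $a_p>0$, and *mixed* otherwise. Stable and unstable pairs are called *pure*. For a given pair and $x\in B_{pq}$, set
$$b=a_p+a_q,\qquad n=k_p+k_q-2,\qquad
(z,\nu)=\begin{cases}(x_+,\kappa)&\text{for a mixed pair},\\ (x,3d)&\text{for a pure pair}.\end{cases}$$
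If $b=a_c$ for some $c$, then $n+k_c\le\nu$. Define
$$U=|x_p|,\qquad V=|x_q|\bigl(1+|x-z|\ell(z)^\nu\bigr),\qquad w=|x_p||x_q|\ell(z)^\nu,$$
with $V=w=0$ when $x_q=0$. We always have $|x_q|\le|z|$. Also $|x_p|\le|z|$ for pure pairs, and $|x_p|\le|x-z|$ for mixed pairs. Hence
$$w\lesssim\min(U,V),\qquad U,V\lesssim|x|,\qquad |x|w\lesssim UV.\tag{3.1}$$

If the pair is mixed and $\kappa>0$, put $\Omega=\{x\in B_{pq}:x_*\ne0\}$ and $L=\ell(x_*)^\kappa$. Otherwise put $\Omega=B_{pq}$ and $L=1$.

For a function $\varphi$ on $B_{pq}$, a base point $x$ and $t\in I(x)$, write
$$\varphi(t)=\varphi(A^tx),\qquad \varphi'(t)=D\varphi(A^tx)\,A^t|_{X_{pq}}.$$
Thus **a prime denotes the derivative with respect to the initial point** $x\in X_{pq}$. The quantity $L$ is always evaluated at the base point. For the rest of this section, $\|A^t\|$ means the norm on $X_{pq}$.

By induction on $q-p$ we construct continuous maps $R_{pq}:B_{pq}\to X$, extended to $B$ by composing with $\pi_{pq}$, such that:

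**(A)** $|R_{pq}|\lesssim\varepsilon w$.

**(B)** $R_{pq}$ is $C^1$ on $\Omega$, and $|R_{pq}'(t)|\lesssim\varepsilon|x|^\theta Le^{bt+\delta|t|}$ for $x\in\Omega$ and $t\in I(x)$.

**(C)** $H_{pq}=\pi_{pq}+\sum_{p\le i\le j\le q}R_{ij}$ sends linear orbit segments in $\frac12B$ to orbits.

The proposition follows with $R=\sum_{p\le q}R_{pq}$. Indeed, (C) for $(1,m)$ gives property 1. The bound $w\le|x||z|\ell(z)^{3d}\lesssim|x|^2\ell(x)^{3d}$ gives property 2. Finally, (B) at $t=0$ gives property 3.

Fix $(p,q)$ and assume (A)–(C) for all its proper subpairs. If $p<q$, define on $B_{pq}$
$$y=H_{p+1,q-1},\qquad u=x_p+\sum_{p\le j<q}R_{pj},\qquad v=x_q+\sum_{p<i\le q}R_{iq},$$
where $y=0$ if $q=p+1$. Then $y+u=H_{p,q-1}$ and $y+v=H_{p+1,q}$. Put
$$Y=y+u+v,\qquad F=g(y+u+v)-g(y+u)-g(y+v)+g(y).$$
If $p=q$, put instead $y=0$, $u=v=Y=x$ and $F=g(x)$. In either case, (C) for the subpairs shows that
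$$Y(t)\text{ has forcing }g(Y(t))-F(t)\quad\text{while }x(t)\in\tfrac12B.\tag{3.2}$$

By (A) and (3.1) for the subpairs,
$$|u|\lesssim U,\qquad |v|\lesssim V,\qquad |Y|\lesssim|x|.$$
To check the bound on $v$, note that a pure subpair $(i,q)$ contributes $O(|x_q|)$. A mixed subpair $(i,q)$ has the same $z$ and $\nu$ as $(p,q)$, and then $|x_i|\le|x-z|$.

The second difference $F$ has norm at most $\varepsilon|u||v|$. Its partial derivatives in $y,u,v$ have norms at most $2\varepsilon\min(|u|,|v|)$, $\varepsilon|v|$ and $\varepsilon|u|$, respectively. Therefore
$$|F|\lesssim\varepsilon UV,\qquad |F'(t)|\lesssim\varepsilon S(t),\tag{3.3}$$
where, with all functions evaluated at time $t$,
$$S(t)=\min(U,V)\bigl(\|A^t\|+|y'|\bigr)+V|u'|+U|v'|.$$
For $p=q$, (3.3) is immediate.

### Step 2. The derivative of the error

**Lemma 5.** *For $x\in\Omega$ and $t\in I(x)$,*
$$S(t)\lesssim|x|^\theta e^{bt}\begin{cases}\langle t\rangle^n+Le^{-\delta t},&t\ge0,\\ Le^{-\delta t},&t\le0.\end{cases}\tag{3.4}$$
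*For pure pairs we also have*
$$S(t)\lesssim|x|^\theta e^{\delta|t|}\|A^t\|.\tag{3.5}$$

*Proof.* Expand $y,u,v$. Up to a constant, $S(t)$ is bounded by
$$S_0(t)=\min(U,V)\|A^t\|+V\|A^t|_{E_p}\|+U\|A^t|_{E_q}\|$$
plus one term $m_{ij}|R_{ij}'(t)|$ for each proper subpair. Here $m_{ij}\le U(t)$ if $i>p$, and $m_{ij}\le V(t)$ if $j<q$.

By (2.1),
$$U(t)\lesssim|x|^\theta\langle t\rangle^{k_p-1}e^{a_pt},\qquad
V(t)\lesssim|x|^\theta\langle t\rangle^{k_q-1}e^{a_qt}\cdot\begin{cases}1,&t\ge0,\\ \langle t\rangle^\kappa,&t\le0.\end{cases}\tag{3.6}$$
In the mixed case we used $|x_q|\ell(z)^\kappa\lesssim|z|^{1/2}\le|x|^\theta$, and $\ell(z(t))\le\ell(z)$ for $t\ge0$. Since $|x(t)|<1$, we also have
$$U(t),V(t)\lesssim|x(t)|^\theta\lesssim|x|^\theta e^{\delta|t|}.\tag{3.7}$$

Hypothesis (B) at the base point $\pi_{ij}x$ gives
$$|R_{ij}'(t)|\lesssim Le^{(a_i+a_j)t+\delta|t|}.\tag{3.8}$$
Applied instead at the base point $\pi_{ij}x(t)$ and time zero, it gives
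$$|R_{ij}'(t)|\lesssim L\langle t\rangle^\kappa\|A^t\|,\qquad\text{and}\qquad |R_{ij}'(t)|\lesssim\|A^t\|\ \text{ if }(i,j)\text{ is pure}.\tag{3.9}$$
All subpairs of a pure pair are pure, so (3.7) and (3.9) prove (3.5).

Let $t\ge0$. Using $\min(U,V)\le U$ and (3.6), we get $S_0(t)\lesssim|x|^\theta\langle t\rangle^ne^{bt}$. The other terms are of three kinds.

- If $i>p$ and $a_i>0$, the subpair is pure. The term is $\lesssim U(t)\|A^t\|\lesssim|x|^\theta\langle t\rangle^ne^{bt}$.
- If $i>p$ and $a_i<0$, then $a_i+a_j\le a_q-4\delta$. By (3.6) and (3.8), the term is $\lesssim|x|^\theta L\langle t\rangle^{k_p-1}e^{(b-3\delta)t}$.
- If $i=p$, then $j<q$ and $a_i+a_j\le b-4\delta$. By (3.7) and (3.8), the term is $\lesssim|x|^\theta Le^{(b-2\delta)t}$.

Let $t\le0$. Use $\min(U,V)\le V$, (3.6) and (3.9). They bound $S_0$, and every term with $j<q$, by a constant times $|x|^\theta L\langle t\rangle^{n+2\kappa}e^{bt}$. This suffices because $e^{-\delta t}=e^{\delta|t|}$.

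The remaining terms have $j=q$ and $i>p$, so $a_i+a_j\ge b+4\delta$. By (3.7) and (3.8), they are $\lesssim|x|^\theta Le^{bt-2\delta|t|}$. ∎

### Step 3. The Green function

Let $\Pi$ be the projection onto the sum of the $E_i$ with $a_i<b$. For a stable pair, use $a_i\le b$ instead. Put
$$G(t)=\begin{cases}A^t\Pi,&t>0,\\ -A^t(\mathrm{id}-\Pi),&t\le0,\end{cases}\qquad \Gamma(t)=e^{-bt}\|G(t)\|.$$
These operators act on all of $X$. Whenever it converges absolutely, $\int G(t-\tau)\varphi(\tau)\,d\tau$ has forcing $\varphi$.

If $b$ is not a Lyapunov exponent, then $\Gamma(t)\lesssim e^{-\gamma|t|}$. If $b=a_c$, then
$$\Gamma(t)\lesssim e^{-\gamma|t|}+\langle t\rangle^{k_c-1}\cdot\begin{cases}\mathbf 1_{t>0}&\text{for a stable pair},\\ \mathbf 1_{t\le0}&\text{otherwise}.\end{cases}\tag{3.10}$$

**Lemma 6.** *For $x\in B_{pq}$,*
$$\int_{I(x)}\|G(-t)\|\,U(t)V(t)\,dt\lesssim w(x).$$

*Proof.* We may assume $x_q\neq0$. The integrand is at most a constant times
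$$|x_p||x_q|\,\Gamma(-t)\langle t\rangle^n\bigl(1+|x(t)-z(t)|\,\ell(z(t))^\nu\bigr).$$
By (2.1), the exponentially decaying part of $\Gamma$ contributes $O(w)$.

The other part is present only if $b=a_c$. It involves $t<0$ for a stable pair and $t\ge0$ otherwise. In both cases $|t|\lesssim\ell(z)$ by (2.2), and
$$|x(t)-z(t)|\,\ell(z(t))^\nu\le e^{-\gamma|t|}\ell(z)^\nu.$$
Its contribution is thus $\lesssim|x_p||x_q|\bigl(\ell(z)^{n+k_c}+\ell(z)^\nu\bigr)\lesssim w$. ∎

For $x\in\Omega$ and $t\in I(x)$, define $W(t)=|x|^\theta e^{bt}\rho(t)$, where
$$\rho(t)=\begin{cases}
e^{\delta t}&\text{for a stable pair},\\
e^{-\delta t}&\text{for an unstable pair},\\
Le^{\delta|t|}&\text{for a mixed pair with }b\notin\{a_1,\dots,a_m\},\\
Le^{-\delta t}+\ell(z)^n\ell(z(t))^{k_c}&\text{for a mixed pair with }b=a_c.
\end{cases}$$

**Lemma 7.** *We have $\rho(t)\lesssim Le^{\delta|t|}$, and*
$$\int_{I(x)}\|G(t-\tau)\|\bigl(S(\tau)+|x(\tau)|W(\tau)\bigr)\,d\tau\lesssim W(t).$$

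*Proof.* In the first three cases the bound on $\rho$ is clear, and Lemma 5 gives $S\lesssim W$ as follows.

- For a stable pair, use (3.4) when $t\ge0$. When $t\le0$, use (3.5) and $a_q<-4\delta$.
- For an unstable pair, use (3.4) when $t\le0$. When $t\ge0$, use (3.5) and $a_p>4\delta$.
- In the third case, (3.4) suffices.

The integral estimate follows because, in the respective cases, $\Gamma(t)e^{-\delta t}$, $\Gamma(t)e^{\delta t}$ and $\Gamma(t)e^{\delta|t|}$ are integrable.

In the fourth case, $|z|\ge|x_*|>0$ and $n+k_c\le\kappa$, so $\ell(z)^{n+k_c}\le L$. By (2.1),
$$\ell(z)^n\ell(z(t))^{k_c}\lesssim L\langle t\rangle^{k_c}.$$
This proves the bound on $\rho$. In particular $\rho(\tau)\lesssim Le^{-\delta\tau}$ for $\tau\le0$.

For $\tau\ge0$ in $I(x)$, we have $\langle\tau\rangle\lesssim\ell(z)$ and
$$|x(\tau)|\,\ell(z(\tau))^{k_c}\le\bigl(|z(\tau)|+e^{-\gamma\tau}\bigr)\ell(z(\tau))^{k_c}\lesssim1+e^{-\gamma\tau}\ell(z)^{k_c}.$$
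Together with (3.4), these estimates give, for all $\tau\in I(x)$,
$$S(\tau)+|x(\tau)|W(\tau)\lesssim|x|^\theta e^{b\tau}\bigl(Le^{-\delta\tau}+\ell(z)^n\bigr).$$
By (3.10), $\int\Gamma(t-\tau)e^{-\delta\tau}d\tau\lesssim e^{-\delta t}$. Moreover, (2.2) at the point $x(t)$ gives $\tau-t\lesssim\ell(z(t))$ for $\tau\in I(x)$. Hence
$$\int_{I(x)}\Gamma(t-\tau)\,d\tau\lesssim\ell(z(t))^{k_c},$$
and the integral estimate follows. ∎

### Step 4. Correcting the error

Consider continuous maps $Q:B_{pq}\to X$ that are $C^1$ on $\Omega$. Let $\|Q\|$ be the least $M$ such that
$$|Q|\le Mw\ \text{ on }B_{pq},\qquad |Q'(t)|\le MW(t)\quad(x\in\Omega,\ t\in I(x)).$$
The maps of finite norm form a Banach space. Indeed, a Cauchy sequence converges uniformly, and its derivatives converge locally uniformly on $\Omega$.

For $\|Q\|\le1$, put
$$N_Q=\chi\cdot\bigl(F+g(Y+Q)-g(Y)\bigr),$$
extended by zero to $X_{pq}$, and define
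$$(\mathcal TQ)(x)=\int G(-\tau)N_Q(A^\tau x)\,d\tau.$$
Translating the integration variable gives
$$(\mathcal TQ)(A^tx)=\int G(t-\tau)N_Q(A^\tau x)\,d\tau.\tag{3.11}$$

By (3.1) and (3.3),
$$|N_0|\lesssim\varepsilon UV,\qquad |N_0'(t)|\lesssim\varepsilon S(t).$$
Here differentiating $\chi$ contributes $O(\varepsilon UV\|A^t\|)$, and $UV\lesssim\min(U,V)$.

For $Q,\tilde Q$ in the unit ball, the derivative of $g(Y+Q)-g(Y+\tilde Q)$ is
$$\bigl(Dg(Y+Q)-Dg(Y+\tilde Q)\bigr)(Y'+Q')+Dg(Y+\tilde Q)(Q'-\tilde Q').$$
We have $|Y|+w\lesssim|x|$, $|x|w\lesssim UV$ and $w(t)|Y'(t)|\lesssim S(t)$. Therefore
$$|N_Q-N_{\tilde Q}|\lesssim\varepsilon\|Q-\tilde Q\|\,UV,$$
$$|(N_Q-N_{\tilde Q})'(t)|\lesssim\varepsilon\|Q-\tilde Q\|\bigl(S(t)+|x(t)|W(t)\bigr).$$

The integrable majorants in the proof of Lemma 6 are locally uniform where $z\ne0$, so $\mathcal TQ$ is continuous there. It is continuous where $z=0$ because $|\mathcal TQ|\lesssim w$. The majorants in the proof of Lemma 7 are locally uniform on $\Omega$. Thus $\mathcal TQ$ is $C^1$ on $\Omega$, and (3.11) can be differentiated under the integral sign. The two lemmas now give
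$$\|\mathcal T0\|\lesssim\varepsilon,\qquad \|\mathcal TQ-\mathcal T\tilde Q\|\lesssim\varepsilon\|Q-\tilde Q\|.$$

For small $\varepsilon$, the map $\mathcal T$ is a contraction of the closed unit ball. Its fixed point $R_{pq}$ has norm $O(\varepsilon)$. This gives (A), and also (B) by the bound on $\rho$.

By (3.11), while $x(t)\in\frac12B$, the curve $R_{pq}(t)$ has forcing $F+g(Y+R_{pq})-g(Y)$. Adding (3.2), we see that $H_{pq}=Y+R_{pq}$ has forcing $g(H_{pq})$. This is (C), and Proposition 4 is proved. ∎

## 4. Proof of Theorem 1

Replace $g(y)$ by $\chi(y)s^{-1}g(sy)$ with $s$ small. Near $0$ this is only a rescaling. We may thus assume that $g$ is supported in $B$ and that $\operatorname{Lip}(Dg)\le\varepsilon$, with $\varepsilon$ as small as we wish. The dynamics is then globally defined, and
$$\|A^t\|+\operatorname{Lip}(f^t)\lesssim e^{\Lambda|t|}\qquad(t\in\mathbb T),\tag{4.1}$$
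where $\Lambda$ depends only on the linear part.

If $\kappa=0$, Proposition 4 gives a $C^1$ map $H=\mathrm{id}+R$ with $DH(0)=\mathrm{id}$, and we are done.

Assume $\kappa>0$. The derivative bound in Proposition 4 then blows up along the whole subspace $x_*=0$, and it does not give injectivity. We use an auxiliary variable to confine the singularities to the stable and unstable subspaces.

### An auxiliary variable

Let $\psi(r)=\min(1,\max(0,r-1))$ and $\mu=\Lambda+1$. Define
$$\sigma_+(x)=\int e^{-(\mu+a_*)\tau}\psi(|A^\tau x_+|)\,d\tau,\qquad
\sigma_-(x)=\int e^{\mu\tau}\psi(|A^\tau x_-|)\,d\tau.$$
For $x\in B$, the integrand of $\sigma_\pm$ vanishes unless $\pm\tau>0$. By (4.1), both functions are bounded and Lipschitz on $B$. Also $\psi(|A^\tau x_\pm|)=1$ when $\pm\tau\ge\gamma^{-1}\log(2/|x_\pm|)$. Hence $\sigma_\pm(x)\gtrsim|x_\pm|^M$ on $B$, for some constant $M$.

Let $\sigma=c_0\sigma_+\sigma_-$, with $c_0>0$ so small that $\sigma$ is $1$-Lipschitz on $B$. Then
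$$\sigma(A^tx)=e^{a_*t}\sigma(x),\qquad (|x_-||x_+|)^M\lesssim\sigma(x)\le|x|\quad(x\in B).\tag{4.2}$$

On $\hat X=X\oplus\mathbb R$, consider the system given by
$$\hat A^t(x,\xi)=(A^tx,e^{a_*t}\xi),\qquad \hat g(x,\xi)=(g(x),0).$$
This enlarges $E_*$ to the orthogonal sum $E_*\oplus\mathbb R$ and leaves the $a_i$, the $k_i$ and $\kappa$ unchanged. Let $\hat R$ be the map given by Proposition 4, and let $\mathrm{pr}:\hat X\to X$ be the projection. On $\frac18B$, define
$$R(x)=\mathrm{pr}\,\hat R(x,\sigma(x)),\qquad H=\mathrm{id}+R.$$
By (4.2), the map $x\mapsto(x,\sigma(x))$ sends linear orbits to linear orbits. The projection sends orbits of the extended system to orbits of $f^t$. So $H$ sends linear orbit segments in $\frac18B$ to orbits. Estimate (1.3) holds for any $K\ge3d+3$.

### The modulus of $H$

Let $x\ne\tilde x$ lie in $\frac18B$, and put $\Delta=|x-\tilde x|$. We claim that
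$$|R(x)-R(\tilde x)|\lesssim\varepsilon\Delta\,(|x|+\Delta)^\theta\,\ell\bigl(\max(\Delta,\sigma(x))\bigr)^\kappa.\tag{4.3}$$

Integrate $D\hat R$ along the polygonal path with vertices
$$(x,\sigma(x)),\quad(x,\sigma(x)+\Delta),\quad(\tilde x,\sigma(\tilde x)+\Delta),\quad(\tilde x,\sigma(\tilde x)).$$
The path lies in the unit ball of $\hat X$. At a point of it with last coordinate $\xi>0$, we have $\|D\hat R\|\lesssim\varepsilon(|x|+\Delta)^\theta\ell(\xi)^\kappa$.

On the middle segment, including its endpoints, $\xi\ge\max(\Delta,\sigma(x))$ because $\sigma$ is $1$-Lipschitz. For the two vertical segments use
$$\int_0^\Delta\ell(\xi+s)^\kappa ds\le\int_0^\Delta\bigl(\ell(\xi+\Delta)+\log(\Delta/s)\bigr)^\kappa ds\lesssim\Delta\,\ell(\xi+\Delta)^\kappa\qquad(\xi\ge0).$$
An endpoint with $\xi=0$ is covered by the continuity of $\hat R$. This proves (4.3), and hence (1.1).

### The inverse

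Let $x\ne\tilde x$ lie in a sufficiently small ball about $0$, and again put $\Delta=|x-\tilde x|$. We move both points for a time $O(1+\log\ell(\Delta))$, to a place where (4.3) gives a small Lipschitz constant.

Assume $|x_-|\ge|x_+|$. Otherwise run time backwards and exchange the roles of $x_-$ and $x_+$. Write $x(\tau)=A^\tau x$ and $\eta=\ell(\Delta)^{-\kappa/\theta}$. Let $t\ge0$ be the least integer such that
$$|x(t)|\le\eta\qquad\text{or}\qquad|x_+(t)|\ge|x_-(t)|.$$
At each integer $0\le\tau<t$, we have $\eta<|x(\tau)|=|x_-(\tau)|\le e^{-\gamma\tau}|x|$. Thus $t$ is finite, $|x(\tau)|\lesssim|x|$ for $0\le\tau\le t$, and
$$e^{\Lambda t}\lesssim\ell(\Delta)^{K_0},\qquad K_0=\Lambda\kappa/(\gamma\theta).$$
The distances $\Delta_\tau=|x(\tau)-\tilde x(\tau)|$ therefore satisfy
$$\Delta\,\ell(\Delta)^{-K_0}\lesssim\Delta_\tau\lesssim\Delta\,\ell(\Delta)^{K_0}\qquad(0\le\tau\le t).\tag{4.4}$$
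So both orbit segments stay in $\frac18B$ if the initial ball is small enough, and $\ell(\Delta_t)\lesssim\ell(\Delta)$.

If $|x(t)|\le\eta$, then $|x(t)|^\theta\ell(\Delta_t)^\kappa\lesssim1$.

Otherwise $|x_-(t)|$ and $|x_+(t)|$ are comparable. They are equal if $t=0$, and for $t\ge1$ we use $|x_+(t-1)|<|x_-(t-1)|$. By (4.2), $\sigma(x(t))\gtrsim|x(t)|^{2M}$, and so $|x(t)|^\theta\ell(\sigma(x(t)))^\kappa\lesssim1$.

In both cases, (4.3) and $\Delta_t^\theta\ell(\Delta_t)^\kappa\lesssim1$ give
$$|R(x(t))-R(\tilde x(t))|\le C\varepsilon\Delta_t\le\tfrac12\Delta_t$$
for small $\varepsilon$. By the conjugacy relation and (4.1),
$$\tfrac12\Delta_t\le|H(x(t))-H(\tilde x(t))|\lesssim\ell(\Delta)^{K_0}|H(x)-H(\tilde x)|.$$
Combining this with (4.4), we obtain
$$\Delta\lesssim\ell(\Delta)^{2K_0}|H(x)-H(\tilde x)|.$$

Thus $H$ is injective near $0$. By invariance of domain, it is a homeomorphism onto a neighbourhood of $0$. Finally, (1.1) gives $|H(x)-H(\tilde x)|\lesssim\Delta^{1/2}$, so $\ell(\Delta)\lesssim\ell(H(x)-H(\tilde x))$. This proves (1.2), and Theorem 1 holds with $K=\max(2K_0,3d+3)$. ∎

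## 5. Proof of Theorem 2

All the examples have the following form. There is a resonance $(p,q,c)$ with $k_p=k_q=1$. The nonlinearity $g$ takes values in $E_c$, depends only on $(x_p,x_q)$, and vanishes if $x_p=0$ or $x_q=0$. Since $p<c<q$, we can put
$$\alpha_0=\max\{0,\ a_{p+1}/a_p,\ a_{q-1}/a_q\}<1.$$

**Lemma 8.** *Let $H$ linearize $f^1$, and let $H^{-1}$ be $\alpha$-Hölder with $\alpha>\alpha_0$. Fix sufficiently small $P\in E_p$ and $Q\in E_q$. For every integer $T\ge1$ there is an orbit $x(t)$, $0\le t\le T$, such that $x(0)\to P$ and $x(T)\to Q$ as $T\to\infty$, and such that $\zeta(t)=e^{a_qT-a_ct}x_c(t)$ satisfies*
$$|\zeta(0)|+|\zeta(T)|\le\frac{\omega_H(e^{-a_qT})}{e^{-a_qT}}+\frac{\omega_H(e^{a_pT})}{e^{a_pT}}.\tag{5.1}$$

*Proof.* Put $\tilde P=H^{-1}(P)$ and $\tilde Q=H^{-1}(Q)$. The dynamics is linear on $E_p$, so for integers $j\ge0$,
$$|A^j\tilde P|=|H^{-1}(A^jP)|=O(e^{\alpha a_pj}).$$
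Since $\alpha a_p<a_{p+1}$, this forces $\tilde P\in X_{1p}$. As $k_p=1$, it follows that $|A^j\tilde P|\le e^{a_pj}$ when $P$ is small. In the same way, $\tilde Q\in X_{qm}$ and $|A^{-j}\tilde Q|\le e^{-a_qj}$.

The linear orbit $A^j\tilde P+A^{j-T}\tilde Q$, $0\le j\le T$, has norm at most $|\tilde P|+|\tilde Q|$, so the conjugacy relation holds along it. The orbit starting at $x(0)=H(\tilde P+A^{-T}\tilde Q)$ therefore satisfies
$$|x(0)-P|\le\omega_H(e^{-a_qT}),\qquad |x(T)-Q|\le\omega_H(e^{a_pT}).$$
Taking $E_c$-components gives (5.1). ∎

**Proof of (a).** Choose Euclidean norms such that $A^t|_{E_i}=e^{a_it}O_i^t$, with $O_i^t$ orthogonal. Fix a nonzero linear map $M_0:E_q\to E_c$. Choose a smooth $M:\mathbb R\to\operatorname{Hom}(E_q,E_c)$, bounded together with each of its derivatives, such that
$$M(0)=M_0,\qquad M(\tau+t)=O_c^tM(\tau)O_q^{-t}\quad(t\in\mathbb T).$$
For flows take $M(\tau)=O_c^\tau M_0O_q^{-\tau}$. For maps take $M(\tau)=\sum_{j\in\mathbb Z}\vartheta(\tau-j)O_c^jM_0O_q^{-j}$, where $\vartheta$ is smooth, supported in $(-\frac12,\frac12)$, and $\vartheta(0)=1$.

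Let $\phi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$g(x)=\phi\!\left(\frac{|x_q|}{|x_p|}\right)|x_p|\,M\!\left(\frac{\log|x_p|}{a_p}\right)x_q,$$
with $g=0$ when $x_p=0$. As a function of $(x_p,x_q)$, it is smooth away from the origin, and its $j$-th derivative is $O(|(x_p,x_q)|^{2-j})$. Hence $g\in C^{1,1}$ and $Dg(0)=0$.

For the orbit in Lemma 8, variation of constants gives
$$O_c^{-T}\zeta(T)-\zeta(0)=\left(\int_{[0,T)}\phi\!\left(\frac{|x_q(t)|}{|x_p(t)|}\right)dt\right)|x_p(0)|\,M\!\left(\frac{\log|x_p(0)|}{a_p}\right)O_q^{-T}x_q(T).$$
Choose $P$ so that $j=a_p^{-1}\log|P|$ is an integer, and choose $Q$ with $M(j)Q\ne0$. We have $|x_q(t)|\le|x_p(t)|$ for $t\le a_qT/(a_q-a_p)-O(1)$. So for large $T$ the integral is at least a positive constant times $T$.

By compactness of the orthogonal group, $O_q^{-T}\to\mathrm{id}$ along a sequence of integers $T\to\infty$. Along this sequence, $|\zeta(0)|+|\zeta(T)|$ is at least a positive constant times $T$. By (5.1), $\omega_H(r)\ne o(r\ell(r))$. ∎

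**Proof of (b).** On $\mathbb R\times\mathbb R\times\mathbb R^{2k-1}$, consider
$$\dot x=-x,\qquad \dot y=2y,\qquad \dot z_j=z_j+z_{j+1}\ \ (j<2k-1),\qquad \dot z_{2k-1}=z_{2k-1}+xy.$$
For $k=1$ this is a flow version of Hartman's example. The exponents are $-1,1,2$, so $\alpha_0=1/2$. Take $P$ and $Q$ on the positive $x$- and $y$-axes.

For the orbit in Lemma 8, we have $\zeta(t)=e^{2T-t}z(t)$, and
$$\dot\zeta_j=\zeta_{j+1}\quad(j<2k-1),\qquad \dot\zeta_{2k-1}=x(0)y(T).$$
Thus $s\mapsto\zeta_1(Ts)$ is a polynomial of degree $2k-1$ whose top derivative is $T^{2k-1}x(0)y(T)$. By Hermite interpolation, this top derivative is a fixed linear combination of the derivatives of order at most $k-1$ at $s=0$ and $s=1$. Hence
$$T^{2k-1}x(0)y(T)\le C_kT^{k-1}\bigl(|\zeta(0)|+|\zeta(T)|\bigr).$$
Since $x(0)y(T)$ has a positive limit, (5.1) shows that $\omega_H(r)\ne o(r\ell(r)^k)$. ∎

**Proof of (c).** Consider
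$$\dot x=-x,\qquad \dot y=2y,\qquad \dot z=z+xy\,(x^2+y^2)^{(\beta-1)/2}.$$
The nonlinear term is homogeneous of degree $1+\beta$ and smooth for $(x,y)\ne0$. So the vector field and its time-one map are $C^{1,\beta}$.

Suppose that $H$ and $H^{-1}$ are $\alpha$-Hölder with $1/2<\alpha\le1$. Take $P,Q$ as in (b). For large $T$,
$$\dot\zeta(t)=x(0)y(T)\bigl(x(t)^2+y(t)^2\bigr)^{(\beta-1)/2}>0.$$
When $|t-2T/3|\le1$, both $x(t)$ and $y(t)$ are comparable to $e^{-2T/3}$. So $\zeta(T)-\zeta(0)$ is at least a positive constant times $e^{2(1-\beta)T/3}$. By (5.1), it is also $O(e^{2(1-\alpha)T})$. Letting $T\to\infty$ gives $\alpha\le(2+\beta)/3$. ∎

Lemma 8 uses only the conjugacy of the time-one maps, which proves the last assertion of Theorem 2.

## 6. Proof of Corollary 3

Local homeomorphisms that are bi-Hölder with every exponent below $1$ are closed under composition. By Theorem 1, we may therefore assume that both flows are linear.

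The proofs of [BW, Lemmas 4.1–4.3] construct a conjugacy of this regularity between the flow of any real Jordan block with exponent $a\ne0$ and the flow $e^{at}\mathrm{id}$. Taking products shows that equal exponents and multiplicities are sufficient.

Conversely, such a conjugacy fixes $0$. For $a<0$, it maps small vectors with forward Lyapunov exponent at most $a$ to vectors with exponent at most $\alpha a$, for every $\alpha<1$. Their exponent is therefore at most $a$. The same holds for the inverse. By invariance of dimension, the subspaces of such vectors have equal dimension for the two flows. So the negative exponents agree with multiplicities, and reversing time gives the same for the positive ones. ∎
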